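\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\fib}{\mathfrak{F}}
\newcommand{\sfib}{\widetilde{\mathfrak{F}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\HT}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
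\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hilbert polynomials of nonlinear multiview varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cid-Ruiz, Clarke and Mohammadi computed multidegrees of nonlinear multiview varieties through the saturated special fiber ring. They asked whether the base points also determine the other coefficients of the Hilbert polynomial. We show that the answer is negative in general, and positive for enough cameras in general position. For $p$ arbitrary cameras on $\PP^r$ in general position, in characteristic zero, we compute the entire Hilbert polynomial of the saturated special fiber ring when $p\ge 3(r-1)/2$, and that of the multiview variety when $p\ge 2r+1$. Both bounds are optimal for every $r\ge2$, and we refine them using the heights of the base ideals.
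\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent\textbf{Motivation.}
We call a nonconstant rational map $\GG_i:\PP^r\dashrightarrow\PP^{m_i}$ a \emph{camera}. A collection of $p$ cameras defines a map $\GG:\PP^r\dashrightarrow\PP^{m_1}\times\cdots\times\PP^{m_p}$, whose closed image $Y$ is a \emph{nonlinear multiview variety}. Suppose that the base ideal $I_i$ of $\GG_i$ is generated in degree $\delta_i$. Three polynomials in $\bn=(n_1,\ldots,n_p)$ are attached to $\GG$. The first is the Hilbert polynomial $P_Y$. The second is the Hilbert polynomial $P_{\sfib}$ of the saturated special fiber ring. The third is read off from the base locus: for $\bn\gg\mathbf 0$ it is
\[
\chi_\GG(\bn)=\binom{\bn\cdot\delta+r}{r}-\chi\big((\OO_{\PP^r}/\II_1^{n_1}\cdots\II_p^{n_p})(\bn\cdot\delta)\big).
\]
When the base locus is finite, the last term is a sum of lengths at the base points.

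For generically finite $\GG$, the main theorem of Cid-Ruiz, Clarke and Mohammadi \cite[Theorem~3.6]{CCM} says that $P_{\sfib}$ and $\deg(\GG)P_Y$ have the same part of degree $r$. By \cite[Theorems~3.8 and~5.1]{CCM}, so does $\chi_\GG$. In \cite[Section~7]{CCM} they ask how to compute the remaining coefficients, and whether the base points determine them. This paper answers that question.

\smallskip
\noindent\textbf{Previous Work.}
The linear case is well understood. Aholt, Sturmfels and Thomas \cite{AST} found the Hilbert function for linear cameras $\PP^3\dashrightarrow\PP^2$ with distinct centers, and Li \cite{Li} found the Hilbert polynomial for arbitrary linear cameras. For general linear cameras, Rydell \cite{Ryd} determined when $Y$ is isomorphic to the graph of $\GG$.

In the nonlinear case, the general formulas known to us concern the leading coefficients. Bus\'e, Cid-Ruiz and D'Andrea \cite{BCD} introduced the saturated special fiber ring, and Cid-Ruiz \cite{CR} related its multiplicity to projective degrees. For arbitrary base loci, the leading part of $\chi_\GG$ can be expressed by mixed Segre classes, see \cite{CRS}. The link between large fibers of the graph and local cohomology of the Rees algebra is used in \cite{TH}. Our general position arguments rest on Kleiman's theorem \cite{Kle}, and our product formula is a version, uniform in all powers of the ideals, of the homological transversality of Miller and Speyer \cite{MS}. The counting of pairs of points and of tangent directions is borrowed from the classical theory of generic projections.

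\smallskip
\noindent\textbf{Main Results.}
Our first result treats cameras in arbitrary position. For every generically finite $\GG$, the polynomials $P_{\sfib}$ and $\chi_\GG$ agree in degree $r-1$ as well as in degree $r$, see Theorem~\ref{thm:any}. Theorem~\ref{thm:counter} shows that this is the limit. In each degree $j\le r-2$ for $P_{\sfib}$, and in each degree $j\le r-1$ for $P_Y$, there are maps with the same base point data and different coefficients.

The answer changes when each camera is moved by a general projective transformation. The cameras themselves remain arbitrary, with no condition on their degrees, syzygies or base loci. Proposition~\ref{prop:product} then gives
\begin{equation}\label{eq:product}
\chi_\GG(\bn)=\sum_{j_1+\cdots+j_p\le r}q_{1,j_1}(n_1)\cdots q_{p,j_p}(n_p),
\end{equation}
where the polynomials $q_{i,j}$ record the Hilbert coefficients of the powers of the single ideal $I_i$. Put $h=\sum_i(\HT(I_i)-1)$, so that $h\ge p$. Our main results, Theorems~\ref{thm:Y} and~\ref{thm:F}, state that in characteristic zero
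\[
\begin{aligned}
P_{\sfib}&=\chi_\GG &&\text{ if }\ 2p\ge 3r-3\ \text{ or }\ 2h>3r-3,\\
P_Y=P_{\sfib}&=\chi_\GG &&\text{ if }\ h>2r.
\end{aligned}
\]
Thus the identity of leading terms in \cite{CCM} becomes an identity of polynomials. For finite base loci, two cameras always suffice in the first line. Below these thresholds we prove
\[
\deg(P_{\sfib}-\chi_\GG)\le 3r-3-2p\qquad\text{and}\qquad\deg(P_Y-\chi_\GG)\le\nu\le 2r-p,
\]
where $\nu$ is an explicit function of $r$ and the heights.

Lastly, Theorem~\ref{thm:sharp} shows that these results are optimal. The first line fails for some cameras whenever $2p<3r-3$, and the second fails for some cameras of any prescribed heights with $h\le2r$. The bound $3r-3-2p$ is attained for $r-1\le p<3(r-1)/2$, and the bound $\nu$ is attained for all heights with $r<h\le2r$.

\smallskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:tool} compares the three polynomials through the fibers of the graph, and treats arbitrary position. Section~\ref{sec:product} proves \eqref{eq:product}. The main theorems are proved in Section~\ref{sec:general}, and their optimality in Section~\ref{sec:fermat}. Section~\ref{sec:app} specializes to finite base loci, and computes $P_Y$ for general cameras $\PP^3\dashrightarrow\PP^2$ of any degrees.

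\section{Notations and preliminaries}\label{sec:prelim}

The degree of a polynomial is its total degree. We set $\deg0=\dim\emptyset=-\infty$, so a negative upper bound means that the polynomial is zero or that the set is empty. We write $\bn\gg\mathbf 0$ when all entries of $\bn$ are large. Points are closed unless stated otherwise.

\subsection{Cameras and Hilbert polynomials}

\begin{setup}\label{setup}
Let $\kk$ be an algebraically closed field, $r\ge2$, $R=\kk[x_0,\ldots,x_r]$ and $\mm=(x_0,\ldots,x_r)$. For $1\le i\le p$, let $I_i\subset R$ be generated by $m_i+1$ forms of degree $\delta_i\ge1$ with no common factor. They define a camera $\GG_i:\PP^r\dashrightarrow\PP^{m_i}$ with base locus $B_i=V(I_i)$ and closed graph $\Gamma_i$. Put $\PP=\prod_i\PP^{m_i}$ and $B=\bigcup_iB_i$. Let $Y\subset\PP$ and $\Gamma\subset\PP^r\times\PP$ be the closed image and the closed graph of $\GG=(\GG_1,\ldots,\GG_p)$, and let $\pi:\Gamma\to Y$ be the projection. For $J\subset\{1,\ldots,p\}$, set
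\[
k_i=\HT(I_i)-1\in\{1,\ldots,r\},\qquad h_J=\sum_{i\in J}k_i,\qquad h=\sum_{i=1}^pk_i.
\]
\end{setup}

Extending the field or removing a common factor does not change any of our three polynomials. Let $\II_i$ and $\II^\bn$ be the sheaves associated with $I_i$ and $\mathbf I^\bn=I_1^{n_1}\cdots I_p^{n_p}$. As in \cite{CCM}, the special fiber ring and its saturated version are
\[
\fib=\bigoplus_{\bn\in\NN^p}[\mathbf I^\bn]_{\bn\cdot\delta}\ \subset\ \sfib=\bigoplus_{\bn\in\NN^p}[\mathbf I^\bn:\mm^\infty]_{\bn\cdot\delta}=\bigoplus_{\bn\in\NN^p}H^0\big(\PP^r,\II^\bn(\bn\cdot\delta)\big).
\]
The ring $\fib$ is the coordinate ring of $Y$. For a coherent sheaf $\mathcal M$ on $\PP$, the polynomial $P_{\mathcal M}(\bn)=\chi(\mathcal M(\bn))$ has degree $\dim\Supp\mathcal M$.

\begin{definition}
The \emph{base locus polynomial} of $\GG$ is $\chi_\GG(\bn)=\chi(\OO_\Gamma(0,\bn))$.
\end{definition}

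The graph $\Gamma$ is the relative MultiProj of $\bigoplus_\bn\II^\bn(\bn\cdot\delta)$ over $\PP^r$. Hence the multigraded version of Serre's theorems (see \cite[\S4]{KT}) gives
\begin{equation}\label{eq:serre}
H^j(\Gamma,\OO_\Gamma(c,\bn))\cong H^j\big(\PP^r,\II^\bn(c+\bn\cdot\delta)\big)\qquad\text{for }\bn\gg\mathbf 0\text{ and all }j,c.
\end{equation}
So the definition agrees with the one in the introduction. If $B$ is finite, it reads
\begin{equation}\label{eq:finite}
\chi_\GG(\bn)=\binom{\bn\cdot\delta+r}{r}-\sum_{x\in B}\length(\OO_{\PP^r,x}/\II^\bn_x)\qquad\text{for }\bn\gg\mathbf 0.
\end{equation}

\subsection{General position}

A statement holds for the cameras \emph{in general position} if it holds for $\GG_1\circ\gamma_1^{-1},\ldots,\GG_p\circ\gamma_p^{-1}$ whenever $(\gamma_1,\ldots,\gamma_p)$ lies in a suitable dense open subset of $\PGL_{r+1}^p$. This subset may depend on the cameras.

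Let $\Omega$ be a homogeneous space of $\PGL_{r+1}$. Suppose that each camera $\GG_i$ has an associated morphism of finite type $W_i\to\Omega$, which is translated along with the camera. We say that $W_i$ has \emph{cost} $c_i$ if $\dim W_i\le\dim\Omega-c_i$.

\begin{lemma}[Kleiman]\label{lem:kleiman}
In general position, $\dim(W_1\times_\Omega\cdots\times_\Omega W_p)\le\dim\Omega-\sum_ic_i$.
\end{lemma}
\begin{proof}
Apply the dimension statement of \cite[Theorem~2]{Kle}, which holds in every characteristic, to the diagonal of $\Omega^p$ and to each component of $\prod_iW_i\to\Omega^p$.
\end{proof}

For given cameras we apply this lemma only finitely many times. Besides $\PP^r$, we use the following homogeneous spaces.
\begin{center}
\begin{tabular}{lll}
\toprule
space & elements & dimension\\
\midrule
$\Omega_2$ & pairs $(x,x')$ of distinct points & $2r$\\
$\Omega_2'$ & pairs $(x,v)$, with $v\subset T_x\PP^r$ a one-dimensional subspace & $2r-1$\\
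$\Omega_3$ & noncollinear triples of points & $3r$\\
$\Omega_3'$ & triples $(x,v,x')$, with $x'$ off the line spanned by $(x,v)$ & $3r-1$\\
$\Omega_4$ & noncoplanar quadruples of points (for $r\ge3$) & $4r$\\
$\Omega_4'$ & coplanar quadruples with no three points collinear & $3r+2$\\
\bottomrule
\end{tabular}
\end{center}

\section{Our main tool: the fibers of the graph}\label{sec:tool}

We use Setup~\ref{setup} in this section. Let $F_y$ be the scheme-theoretic fiber of $\Gamma$ over $y=(y_1,\ldots,y_p)\in\PP$, and let $F_{i,y_i}$ be the fiber of $\Gamma_i$ over $y_i$. These are closed subschemes of $\PP^r$, and $F_y\subset F_{i,y_i}$. Put
\[
\CC=\pi_*\OO_\Gamma/\OO_Y,\qquad\HH^j=R^j\pi_*\OO_\Gamma,\qquad Y_j=\{y\in Y\mid\dim F_y\ge j\},
\]
and let $\Sigma\subset Y$ be the set of points whose fiber is not a single reduced point.

\subsection{Comparing the three polynomials}

We first collect some standard facts.

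\begin{lemma}\label{lem:compare}
The following statements hold.
\begin{enumerate}
\item[(i)] $P_{\sfib}=P_Y+P_\CC=\chi_\GG+\sum_{j\ge1}(-1)^{j+1}P_{\HH^j}$.
\item[(ii)] $\Supp\HH^j\subset Y_j$ and $\Sigma=Y_1\cup\Supp\CC$. The map $\pi$ is an isomorphism over $Y\setminus\Sigma$.
\item[(iii)] If $y\in Y\setminus Y_2$, then $\HH^1\otimes\kappa(y)\cong H^1(F_y,\OO_{F_y})$. This space surjects onto $H^1(C,\OO_C)$ for every closed subscheme $C\subset F_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:serre}, $P_{\sfib}$ is the Hilbert polynomial of $\pi_*\OO_\Gamma$. This gives the first equality, and the Leray spectral sequence gives the second.

(ii) The inclusion follows from the theorem on formal functions. Over $Y\setminus Y_1$ the map $\pi$ is finite, so $\pi_*\OO_\Gamma\otimes\kappa(y)=H^0(\OO_{F_y})$ there. By Nakayama's lemma, $\CC_y=0$ exactly when this space has dimension one. The remaining claims follow.

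(iii) Over $Y\setminus Y_2$ the functor $R^2\pi_*$ vanishes on coherent sheaves, so $R^1\pi_*$ is right exact. Apply it to the presentation $\OO_\Gamma^N\to\OO_\Gamma\to\OO_{F_y}\to0$ given near $F_y$ by generators of the ideal of $y$. The last claim holds because $\dim F_y\le1$.
\end{proof}

The heights of the base ideals enter through the next observation.

\begin{lemma}\label{lem:fiber}
Every fiber $F_{i,y_i}$ has dimension at most $r-k_i$.
\end{lemma}
\begin{proof}
Choose a nonzero coordinate of $y_i$, and let $f$ be the corresponding generator of $I_i$. On $F_{i,y_i}$ every generator is a scalar multiple of $f$. Hence $F_{i,y_i}\cap V(f)\subset B_i$. If $B_i=\emptyset$, the fiber is therefore finite. Otherwise its dimension is at most $\dim B_i+1=r-k_i$.
\end{proof}

\subsection{Cameras in arbitrary position}

\begin{theorem}\label{thm:any}
Assume Setup~\ref{setup}, with $\GG$ generically finite.
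\begin{enumerate}
\item[(i)] We have $\deg(P_{\sfib}-\chi_\GG)\le r-2$.
\item[(ii)] We have $\deg(P_Y-\chi_\GG)\le r-2$ if and only if $\dim\Sigma\le r-2$.
\item[(iii)] If some $B_i$ is finite, then $\deg(P_{\sfib}-\chi_\GG)=\dim\{y\mid H^1(F_y,\OO_{F_y})\ne0\}$. If some $B_i$ is empty, then $P_{\sfib}=\chi_\GG$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $j\ge1$, the set $\pi^{-1}(Y_j)$ is a proper closed subset of the irreducible variety $\Gamma$. Thus $\dim Y_j\le r-1-j$, and Lemma~\ref{lem:compare} gives (i) and (ii). By Lemma~\ref{lem:fiber}, we have $Y_2=\emptyset$ if some $B_i$ is finite, and $Y_1=\emptyset$ if some $B_i$ is empty. So (iii) also follows from Lemma~\ref{lem:compare}.
\end{proof}

The sheaf $\pi_*\OO_\Gamma$ has rank $\deg(\GG)$. In degree $r$ we therefore recover Theorems~3.6(i) and~3.8(ii) of \cite{CCM}. We now show that no formula in the base points can give further coefficients for all maps. It suffices to take $p=1$, since a camera can be repeated.

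\begin{theorem}\label{thm:counter}
Let $r\ge2$.
\begin{enumerate}
\item[(i)] For each $0\le j\le r-2$ there are generically finite cameras $\GG,\GG'$ with $\deg(P_{\sfib}-P_{\sfib'})=j$ that share the following data: the degree of the forms, the image, the degree of the map, the finite set of base points, and the analytic type of the base ideal at each base point.
\item[(ii)] For each $0\le j\le r-1$ there are cameras $\GG,\GG'$ given by cubics, without base points and birational onto their images, such that $\deg(P_Y-P_{Y'})=j$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $a=r+1$. Let $g_1,\ldots,g_r$ be forms of degree $a$ that cut out a reduced set $Z$ of $a^r$ points. Fix $1\le k\le r$, and let $u_1,\ldots,u_k$ be general forms of degree $a$. Any $k$ points of $Z$ impose independent conditions in degree $a$. Hence no nontrivial linear combination of $u_1,\ldots,u_k$ vanishes at $k$ points of $Z$. Consider the camera with base ideal
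\[
I^{(k)}=(g_1,\ldots,g_r)^2+(w),\qquad w=u_1g_1+\cdots+u_kg_k.
\]
Its base locus is $Z$. At $z\in Z$, the $g_l$ give regular parameters and some $u_l$ is a unit. So the ideal is $(t_1)+(t_1,\ldots,t_r)^2$ for suitable regular parameters $t_1,\ldots,t_r$. By \eqref{eq:finite}, $\chi_\GG$ is independent of $k$.

Let $C$ be an integral curve in a fiber. Then $(g_1:\cdots:g_r)$ takes a constant value $b$ on $C\setminus Z$, say with $b_s=1$. The function $w/g_s^2$ is also constant there. Hence $\sum_{l\le k}b_lu_l$ is a scalar multiple of $g_s$ on $C$. The scheme $C\cap V(g_s)$ is contained in $Z$, so it consists of $a\deg C\ge k$ distinct points. This forces $b_1=\cdots=b_k=0$.

Conversely, take $b$ with $b_1=\cdots=b_k=0$ and $b_s=1$. Let $C_b$ be the complete intersection curve $V(g_l-b_lg_s\mid l\ne s)$. The camera maps the scheme $C_b\setminus Z$ to the reduced point $y(b)=(v_2(b):0)$, where $v_2$ is the quadratic Veronese map. This open set is schematically dense in $C_b$, so $C_b\subset F_{y(b)}$. The dualizing sheaf $\OO_{C_b}((r-2)(r+1))$ has a nonzero section, and thus $H^1(\OO_{C_b})\ne0$.

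Since $Y_2=\emptyset$, Lemma~\ref{lem:compare} shows that $Y_1$ and $\Supp\HH^1$ both equal the set of these points $y(b)$. This set has dimension $r-1-k$ if $k<r$, and is empty if $k=r$. In particular $\dim\pi^{-1}(Y_1)<r$, so the camera is generically finite. Its image is then the whole cone over $v_2(\PP^{r-1})$. The leading term of $\chi_\GG$ shows that its degree does not depend on $k$ either. By Theorem~\ref{thm:any}(iii), the cameras with $k=r-1-j$ and $k=r$ are as required.

(ii) Let $\GG'$ be the cubic Veronese embedding. Let $\GG$ be given by all cubic monomials except the products $x_rm$ with $m\in\kk[x_0,\ldots,x_j]$. Both maps are finite morphisms with the same base locus polynomial, which equals $P_{Y'}$. On the chart $x_i=1$ with $i>j$, the dehomogenized monomials defining $\GG$ generate the whole polynomial ring. For $i\le j$, they generate the span of all monomials except the products $x_rm$ with $m\in\kk[x_0,\ldots,x_j]$. Hence $\dim\Supp\CC=j<r$. So $\GG$ is birational, and $P_{Y'}-P_Y=P_\CC$ has degree $j$.
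\end{proof}

\section{Transversal cameras}\label{sec:product}

In this section we express $\chi_\GG$ through the individual cameras. Define polynomials $q_{i,j}$ by
\[
\chi(\OO_{\Gamma_i}(c,n))=\sum_{j=0}^rq_{i,j}(n)\binom{c+r-j}{r-j}.
\]
For $n\gg0$, the left side is the Hilbert polynomial in $c$ of the module $I_i^n(n\delta_i)$. The $q_{i,j}$ do not change when the camera is translated. We have $q_{i,j}(n)=\rho_{i,j}n^j/j!+(\text{lower terms})$, where $\rho_{i,j}=\deg^{(r-j,j)}(\Gamma_i)$ is a projective degree of $\GG_i$.

\begin{definition}
For a point $x$ of $\PP^r$, not necessarily closed, let $\tau_i(x)=\max_n\pd_{\OO_x}(\II_i^n)_x$. The cameras are \emph{transversal} if $\sum_i\tau_i(x)<\dim\OO_x$ for all such points $x\in B$.
\end{definition}

We have $\tau_i(x)=0$ for $x\notin B_i$, and $\tau_i(x)<\dim\OO_x$ for $x\in B_i$. So cameras with pairwise disjoint base loci are transversal.

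\begin{proposition}\label{prop:product}
Assume Setup~\ref{setup}.
\begin{enumerate}
\item[(i)] Cameras in general position are transversal.
\item[(ii)] For transversal cameras, formula \eqref{eq:product} holds, and $F_y=\bigcap_iF_{i,y_i}$ as schemes for all $y\in\PP$.
\end{enumerate}
\end{proposition}
\begin{proof}
Points need not be closed in this proof.

(i) Put $\mathcal R=\bigoplus_n\II_i^n$, and let $W\subset\PP^r$ be an integral closed subscheme. The sheaves $\Tor_l(\OO_W,\mathcal R)$ are finitely generated over $\OO_W\otimes\mathcal R$ and vanish for $l>r$. By generic flatness, they are all flat over a dense open subset $W^\circ$ of $W$. For $x\in W^\circ$ it follows that
\[
\Tor_l^{\OO_x}(\kappa(x),\mathcal R_x)\cong\Tor_l(\OO_W,\mathcal R)\otimes\kappa(x).
\]
Hence $\tau_i$ is constant on $W^\circ$.

For $j\ge1$, let $D_{i,j}$ be the closure of $\{x\mid\tau_i(x)\ge j\}$. By the above, $\tau_i\ge j$ at each generic point of $D_{i,j}$. So $D_{i,j}$ has codimension at least $j+1$. Now let the cameras be in general position, take $x\in B$, and put $J=\{i\mid\tau_i(x)\ge1\}$. If $J=\emptyset$, the required inequality is clear. Otherwise $x\in\bigcap_{i\in J}D_{i,\tau_i(x)}$, and Lemma~\ref{lem:kleiman} gives $\dim\OO_x\ge\sum_{i\in J}(\tau_i(x)+1)$.

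(ii) Let $K$ be the derived tensor product of the sheaves $\II_i^{n_i}$. It equals $\OO_{\PP^r}$ outside $B$. At $x\in B$ it is represented by a complex of finite free modules of length less than $\dim\OO_x$. Suppose that $K$ has higher homology, and localize at a generic point of the support of that homology. The higher homology is then nonzero of finite length, which contradicts the acyclicity lemma \cite[Lemme~1.8]{PS}.

Thus $K$ resolves $M=\bigotimes_i\II_i^{n_i}$, and $M_x$ has positive depth for all $x\in B$. So $M$ is torsion-free, and the surjection $M\to\II^\bn$ is an isomorphism. Consequently $\Gamma$ is the fiber product of the $\Gamma_i$ over $\PP^r$, which proves the claim about $F_y$.

The Grothendieck ring of $\PP^r$ is $\mathbb Z[\eta]/(\eta^{r+1})$, where $\eta$ is the class of the structure sheaf of a hyperplane. By \eqref{eq:serre} for $\Gamma_i$, the class of $\II_i^n(n\delta_i)$ is $\sum_jq_{i,j}(n)\eta^j$ for $n\gg0$. We have shown that the class of $\II^\bn(\bn\cdot\delta)$ is the product of these classes. Since $\chi(\eta^j)=1$ for $0\le j\le r$, we obtain \eqref{eq:product}.
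\end{proof}

Taking the part of degree $r$ gives the following consequence.

\begin{corollary}
If the cameras are transversal and $\GG$ is generically finite, then
\[
\deg(\GG)\cdot\deg^\dd(Y)=\rho_{1,d_1}\cdots\rho_{p,d_p}\qquad\text{for all }\dd\in\NN^p\text{ with }|\dd|=r.
\]
\end{corollary}

The projective degrees of the height two perfect ideals and height three Gorenstein ideals of \cite[Theorem~5.5]{CCM} are computed in \cite{CR}. That theorem allows one such ideal, the others being $\mm$-primary. The corollary allows any number of them in transversal position.

\begin{example}
If $I_i$ is $\mm$-primary, then $q_{i,j}(n)=\binom{n\delta_i+j-1}{j}$. Next let $I_i$ be perfect of height two, with $m+1$ minimal generators and syzygies of degrees $\mu_1,\ldots,\mu_m$. Assume the condition $G_{r+1}$, namely that $(\II_i)_x$ needs at most $\dim\OO_x$ generators at each scheme point $x\in B_i$. The $m$ syzygies define a subscheme of $\PP^r\times\PP^m$ whose part over $B_i$ has dimension less than $r$. This subscheme is therefore an integral complete intersection, equal to $\Gamma_i$. Its Koszul complex gives
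\[
\sum_jq_{i,j}(n)\eta^j\equiv\sum_{A\subset\{1,\ldots,m\}}(-1)^{|A|}\binom{n-|A|+m}{m}(1-\eta)^{\sum_{l\in A}\mu_l}\pmod{\eta^{r+1}}.
\]
\end{example}

\section{Cameras in general position}\label{sec:general}

We now prove the main theorems.

\begin{setup}\label{setup:general}
Assume Setup~\ref{setup}, with $\kk$ of characteristic zero and the cameras in general position. In particular, $\chi_\GG$ is given by \eqref{eq:product}. Let $E_i\subset\Gamma_i$ be the preimage of $B_i$, so that $\dim E_i\le r-1$.
\end{setup}

For $t=2,3,4$, let $T_t$ be the set of $(x_1,\ldots,x_t,y)\in\Omega_t\times Y$ with $x_1,\ldots,x_t\in F_y$. The corresponding set for the single camera $\GG_i$ has dimension at most $r+(t-1)(r-k_i)$, by Lemma~\ref{lem:fiber}. So it has cost $(t-1)k_i$, and Lemma~\ref{lem:kleiman} gives
\begin{equation}\label{eq:T}
\dim T_t\le tr-(t-1)h.
\end{equation}
A curve contains a two-dimensional family of pairs, and a surface contains a six-dimensional family of noncollinear triples. Hence
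\begin{equation}\label{eq:Yj}
\dim Y_1\le2r-2-h\qquad\text{and}\qquad\dim Y_2\le3r-6-2h.
\end{equation}
The characteristic is needed only for the following count of tangent directions.

\begin{lemma}\label{lem:tangent}
Let $U\subset\Gamma_i$ be a smooth open subset, for instance $\Gamma_i\setminus E_i$. The set of $(x,v,y_i)\in\Omega_2'\times\PP^{m_i}$ with $(x,y_i)\in U$ and $v\subset T_xF_{i,y_i}$ has dimension at most $2r-1-k_i$.
\end{lemma}
\begin{proof}
Let $S$ be a component of the locus where the differential of $U\to\PP^{m_i}$ has rank exactly $t<r$. By generic smoothness, the image of $S$ has dimension at most $t$. Thus $\dim S\le t+r-k_i$ by Lemma~\ref{lem:fiber}. Over each point of $S$, the directions $v$ form a projective space of dimension $r-t-1$.
\end{proof}

\subsection{The multiview variety}

For a nonempty set $J\subset\{1,\ldots,p\}$, put
\[
\nu_J=\min\{r,\ 2r-1-h+h_J\}-|J|.
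\]
Call $J$ \emph{admissible} if $\nu_J\ge h_J$, that is, if
\begin{equation}\label{eq:adm}
h_J+|J|\le r\qquad\text{and}\qquad h+|J|\le2r-1.
\end{equation}
Let $\nu$ be the maximum of $2r-h$ and the numbers $\nu_J$ with $J$ admissible. Since all $k_i\ge1$, we have $\nu\le2r-p$.

\begin{theorem}\label{thm:Y}
Assume Setup~\ref{setup:general}.
\begin{enumerate}
\item[(i)] We have $\deg(P_Y-\chi_\GG)\le\dim\Sigma\le\nu$. If every $\Gamma_i$ is smooth, then $\dim\Sigma\le2r-h$.
\item[(ii)] If $h>2r$, and in particular if $p\ge2r+1$, then $\pi:\Gamma\to Y$ is an isomorphism and
\[
P_Y(\bn)=P_{\sfib}(\bn)=\sum_{j_1+\cdots+j_p\le r}q_{1,j_1}(n_1)\cdots q_{p,j_p}(n_p).
\]
In this case $\GG$ is birational, and $[\sfib]_\bn=[\fib]_\bn$ for $\bn\gg\mathbf 0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The first inequality follows from Lemma~\ref{lem:compare}. If $y\in\Sigma$, then $F_y$ has two distinct points or a nonzero tangent vector. By \eqref{eq:T}, the points $y$ of the first kind lie in a set of dimension at most $2r-h$. To treat the second kind, fix $J\subset\{1,\ldots,p\}$. Let $X_J$ be the set of $(x,v,y)$ with $x\in F_y$, $v\subset T_xF_y$ and $\{i\mid x\in B_i\}=J$.

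We apply Lemma~\ref{lem:kleiman} on $\Omega_2'$. For $i\notin J$ we use the set of Lemma~\ref{lem:tangent} with $U=\Gamma_i\setminus E_i$, which has cost $k_i$. For $i\in J$ we use the set of $(x,v,y_i)$ with $(x,y_i)\in E_i$, which has cost $1$. This gives
\[
\dim X_J\le2r-1-(h-h_J)-|J|.
\]
We also apply Lemma~\ref{lem:kleiman} on $\PP^r$, using $E_i$ for $i\in J$ and $\Gamma_i$ for $i\notin J$. It shows that the image of $X_J$ in $\Gamma$ has dimension at most $r-|J|$. So the image of $X_J$ in $Y$ has dimension at most $\nu_J$ if $J\ne\emptyset$, and at most $2r-1-h$ if $J=\emptyset$.

Now repeat both counts, but for $i\in J$ forget $y_i$ and keep only the condition $x\in B_i$. This condition has cost $k_i+1$. We find that $X_J$ is empty unless \eqref{eq:adm} holds. Hence $\dim\Sigma\le\nu$.

If every $\Gamma_i$ is smooth, we use Lemma~\ref{lem:tangent} with $U=\Gamma_i$ for all $i$. The points of the second kind then lie in a set of dimension at most $2r-1-h$.

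(ii) If $h>2r$, then no $J$ is admissible, and $\nu=2r-h<0$. So $\Sigma=\emptyset$. Now apply Lemma~\ref{lem:compare} and Proposition~\ref{prop:product}.
\end{proof}

\subsection{The saturated special fiber ring}

By \eqref{eq:Yj}, the map $\pi$ is finite when $h\ge2r-1$, and then $P_{\sfib}=\chi_\GG$. The equality holds in a larger range, because a contracted line contributes nothing unless it is nonreduced.

\begin{theorem}\label{thm:F}
Assume Setup~\ref{setup:general}.
\begin{enumerate}
\item[(i)] We have $\deg(P_{\sfib}-\chi_\GG)\le3r-3-\sum_i\min\{2k_i,k_i+2\}\le3r-3-2p$.
\item[(ii)] If $2h>3r-3$ or $2p\ge3r-3$, then $R^j\pi_*\OO_\Gamma=0$ for all $j\ge1$, and
\[
P_{\sfib}(\bn)=\sum_{j_1+\cdots+j_p\le r}q_{1,j_1}(n_1)\cdots q_{p,j_p}(n_p).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $y$ lie in the support of some $\HH^j$ with $j\ge1$. Then $\dim F_y\ge1$, and $y$ is of one of two types:
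\begin{enumerate}
\item[(A)] $F_y$ contains an integral curve of degree at least two, or two distinct lines;
\item[(B)] as a set, $F_y$ is the union of a line $L$ and finitely many points.
\end{enumerate}

A fiber of type (A) contains a three-dimensional family of noncollinear triples. By \eqref{eq:T}, the points of type (A) lie in a set of dimension at most $3r-3-2h$.

For a fiber of type (B), Lemma~\ref{lem:compare} gives $H^1(\OO_{F_y})\ne0$. Suppose that $F_y$ were reduced at the generic point of $L$. Then the kernel of $\OO_{F_y}\to\OO_L$ would have finite support, and so $H^1(\OO_{F_y})=H^1(\OO_L)=0$. Therefore $F_y$ is singular along $L$, and $\dim T_xF_y\ge2$ for all $x\in L$.

Put $J=\{i\mid L\subset B_i\}$. Consider the triples $(x,v,x')$ with $x\ne x'$ on $L$, with $x\notin B_i$ for $i\notin J$, and with $v\subset T_xF_y$ different from $T_xL$. They form a subset of $\Omega_3'$ of dimension at least three. We apply Lemma~\ref{lem:kleiman} on $\Omega_3'$ to the following sets of elements $(x,v,x',y_i)$.
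\begin{itemize}
\item For $i\notin J$, we require $(x,y_i)\in\Gamma_i\setminus E_i$, $v\subset T_xF_{i,y_i}$ and $x'\in F_{i,y_i}$. By Lemmas~\ref{lem:tangent} and~\ref{lem:fiber}, the dimension is at most $(2r-1-k_i)+(r-k_i)$. The cost is $2k_i$.
\item For $i\in J$, we require $(x,y_i)\in E_i$ and $x'\in B_i$. The dimension is at most $(r-1)+(r-1)+(r-1-k_i)$. The cost is $k_i+2$.
\end{itemize}
Hence the points of type (B) lie in a set of dimension at most $3r-4-\sum_i\min\{2k_i,k_i+2\}$. Together with Lemma~\ref{lem:compare}(i), this proves (i).

For $i\in J$ we may instead forget $y_i$ and require only $x,x'\in B_i$, which has cost $2k_i+2$. Every camera then has cost at least $2k_i$. So type (B) can occur only if $3r-1-2h\ge3$, and it is excluded when $2h\ge3r-3$. Type (A) is excluded when $2h>3r-3$. Since $h\ge p$, it remains to exclude type (A) when $2h=2p=3r-3$. In this case all $k_i=1$ and $r\ge3$.

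First, no plane lies in fibers of $p-1$ of the cameras. Indeed, a plane contains a six-dimensional family of noncollinear triples, whereas the count leading to \eqref{eq:T} allows dimension at most $3r-2(p-1)=5$.

Next consider the elements $(x_1,\ldots,x_4,y_i)$ of $\Omega_4'\times\PP^{m_i}$ with all four points in $F_{i,y_i}$. The data $(x_1,x_2,x_3,y_i)$ vary in dimension at most $3r-2$, and $x_4$ lies in the plane $\Pi$ spanned by $x_1,x_2,x_3$. So this set has cost $2$, and its part where $\Pi\not\subset F_{i,y_i}$ has cost $3$. By the previous paragraph, every coplanar quadruple in a fiber $F_y$ belongs to the latter part for at least two cameras. Hence the pairs consisting of a point $y$ and an element of $\Omega_4'$ contained in $F_y$ form a set of dimension at most $3r+2-(2p+2)=3$. For noncoplanar quadruples, \eqref{eq:T} gives $\dim T_4\le4r-3p=(9-r)/2\le3$.

However, a fiber of type (A) contains a four-dimensional family of quadruples with no three points collinear: take four general points of the curve, or two on each line. So there is no such fiber, and (ii) follows.
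\end{proof}

\section{Fermat cameras}\label{sec:fermat}

One family of cameras shows that both theorems are optimal.

\begin{setup}\label{setup:fermat}
Fix integers $1\le k_1,\ldots,k_p\le r$ and $a\ge r+1$. Assume Setup~\ref{setup:general} with $I_i=(\ell_{i,0}^a,\ldots,\ell_{i,k_i}^a)$, where the $\ell_{i,j}$ are general linear forms. Write $\lambda_i=(\ell_{i,0},\ldots,\ell_{i,k_i})$. Here $\dim\PP=h$.
\end{setup}

Each $I_i$ is a complete intersection. So $F_{i,y_i}$ is defined by the $2\times2$ minors of the matrix with rows $y_i$ and $(\ell_{i,j}^a)_j$, and $k_i$ of these minors suffice locally in $y_i$. By Proposition~\ref{prop:product}, we have $F_y=\bigcap_iF_{i,y_i}$.

To produce special fibers we use two facts about a smooth projective variety. First, closed subsets that support cycles with nonzero product must meet. Second, let $\mathcal E$ be a bundle of rank two with Chern roots $\alpha,\beta$. By the Porteous formula \cite[Theorem~14.4]{Ful}, the locus where $k+1$ given sections of $\mathcal E$ span at most a line supports a cycle of class
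\[
s_k(\alpha,\beta)=\alpha^k+\alpha^{k-1}\beta+\cdots+\beta^k.
\]

\begin{theorem}\label{thm:sharp}
Assume Setup~\ref{setup:fermat}.
\begin{enumerate}
\item[(i)] If $h\le2r$, then $P_Y\ne\chi_\GG$. If $r<h\le2r$, then $\deg(P_Y-\chi_\GG)=\nu$.
\item[(ii)] If all $k_i=1$ and $2p<3r-3$, then $P_{\sfib}\ne\chi_\GG$. If moreover $p\ge r-1$, then $\deg(P_{\sfib}-\chi_\GG)=3r-3-2p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $h\le r$. Each $F_y$ is cut out by $h$ forms of degree $a$. Hence $Y=\PP$, and the general fiber $F$ is a complete intersection. If $h=r$, then $\deg(\GG)=a^r>1$, so $P_Y\ne\chi_\GG$. If $h<r$, then $H^0(\OO_F)=\kk$, the intermediate cohomology of $\OO_F$ vanishes, and $H^{r-h}(\OO_F)\ne0$ because $ha\ge r+1$. So $\HH^{r-h}$ is the only sheaf of positive rank among $\CC$ and the $\HH^j$ with $j\ge1$. Thus both $P_Y$ and $P_{\sfib}$ differ from $\chi_\GG$. It remains to prove the two statements about degrees.

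(i) Let $r<h\le2r$. We show that $\dim\Sigma\ge\nu$. This suffices: by Theorem~\ref{thm:Y} and \eqref{eq:Yj} we then have $\dim\Sigma=\nu>\dim Y_1$, so $P_\CC$ has degree $\nu$ and every $P_{\HH^j}$ with $j\ge1$ has smaller degree.

\emph{Step 1: $\dim\Sigma\ge2r-h$.}
For $b\in\PP$, let $\Lambda_b\subset\PP^r$ be the linear space defined by the $h$ linear conditions $\lambda_i(x)\in\kk b_i$. Let $\phi:\PP\to\PP$ be the finite map raising all coordinates to the power $a$. Then $\Lambda_b\subset F_{\phi(b)}$. Choose a primitive $a$-th root of unity $\xi$, and let $\zeta$ be the automorphism of $\PP$ that multiplies the $j$-th coordinate of each factor by $\xi^j$. Note that $\phi\circ\zeta=\phi$.

The set $A=\{b\mid\Lambda_b\ne\emptyset\}$ is locally the locus where an $h\times(r+1)$ matrix has rank at most $r$. So its components have codimension at most $h-r$ in the smooth variety $\PP$. Hence $A\cap\zeta^{-1}(A)$ has dimension at least $2r-h$, provided that it is nonempty. To see that it is, let $H,H'$ be the hyperplane classes on $\PP^r\times\PP^r$. For each $i$, consider the $k_i+1$ sections $(\xi^j\ell_{i,j}(x),\ell_{i,j}(x'))$ of $\OO(H)\oplus\OO(H')$. The product $\prod_is_{k_i}(H,H')$ contains every monomial of degree $h\le2r$ with positive coefficient, so it is nonzero. Thus there is $(x,x')$ at which all $p$ systems of sections span at most a line. This means that $x\in\Lambda_b$ and $x'\in\Lambda_{\zeta b}$ for some $b$.

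Take $b\in A\cap\zeta^{-1}(A)$, and suppose that $F_{\phi(b)}$ has only one point $x$. Then $\lambda_i(x)\in\kk b_i\cap\kk(\zeta b)_i$ for all $i$. The numbers $\xi^0,\ldots,\xi^{k_i}$ are distinct, so $\lambda_i(x)$ has at most one nonzero coordinate. This condition has cost $k_i$ on $\PP^r$. As $h>r$, Lemma~\ref{lem:kleiman} shows that no such $x$ exists. Therefore $\phi(A\cap\zeta^{-1}(A))\subset\Sigma$.

\emph{Step 2: $\dim\Sigma\ge\nu_J$ for admissible $J$ with $\nu_J>2r-h$.}
Put $B_J=\bigcap_{i\in J}B_i$, a linear space of codimension $c=h_J+|J|\le r$. Put also $h'=h-h_J$, and let
\[
X=\{(x,y)\in\Gamma\mid x\in B_J,\ T_xF_y\ne0\}.
\]
For $i\in J$, the equations of $F_{i,y_i}$ vanish to order at least two along $B_J$, whatever $y_i$ is. So $X$ is locally defined in $B_J\times\PP$ by $h'$ equations, together with the condition that their $h'\times r$ Jacobian matrix with respect to $x\in\PP^r$ has rank less than $r$. Since $\dim(B_J\times\PP)=r-|J|+h'$, every component of $X$ has dimension at least
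\[
r-|J|-\max\{0,h'-r+1\}=\nu_J.
\]

We check that $X\ne\emptyset$. The flag variety $\Omega_2'$ parametrizes the nonreduced subschemes $\omega\subset\PP^r$ of length two. Let $H$ and $\sigma$ be the pullbacks of the hyperplane classes of $\PP^r$ and of the Grassmannian of lines. The bundle with fibers $H^0(\omega,\OO_\omega(a))$ has Chern roots $\alpha=aH$ and $\beta=(a-2)H+\sigma$. Here $\alpha$ is nef, and $\beta$ is ample because $a\ge3$. By \eqref{eq:adm}, we have $c\le r$ and $c+h'\le2r-1$. Hence $H^c\beta^{h'}\ne0$, and so $H^c\prod_{i\notin J}s_{k_i}(\alpha,\beta)\ne0$. Thus some $\omega$ is supported on $B_J$ and has the property that, for each $i\notin J$, the generators of $I_i$ span at most a line in $H^0(\omega,\OO_\omega(a))$. Then $\omega\subset F_y$ for some $y$, so $X\ne\emptyset$.

If $\pi$ had positive-dimensional fibers on a component of $X$, then $\dim T_2>\nu_J>2r-h$, against \eqref{eq:T}. So $\pi(X)\subset\Sigma$ has dimension at least $\nu_J$. This completes the proof of (i).

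(ii) Let $p\ge r-1$ and $2p\le3r-4$. In the Grassmannian of planes in $\PP^r$, the planes contained in a member of the pencil of hyperplanes $\lambda_i$ form a Schubert variety of class $\sigma_{1,1}$. By Pieri's rule, $\sigma_{1,1}^{p-1}$ contains the Schubert class of the partition of $2(p-1)$ into three parts that differ by at most one. This class is nonzero, because $2(p-1)\le3(r-2)$.

Let $S\subset(\PP^1)^{p-1}$ be the set of $b'=(b_2,\ldots,b_p)$ whose $p-1$ hyperplanes contain a common plane. We have just shown that $S\ne\emptyset$. It is the locus where a $(p-1)\times(r+1)$ matrix has rank at most $r-2$. Therefore
\[
\dim S\ge p-1-3(p-r+1)=3r-4-2p.
\]
Take $b'\in S$, a common plane $\Pi$, and any $b_1\in\PP^1$. For $y=\phi(b_1,b')$, the fiber $F_y$ contains $\Pi\cap F_{1,y_1}$. So it contains a plane curve $C$ of degree $a\ge3$, possibly nonreduced, and $H^1(\OO_C)\ne0$. These points $y$ form a set of dimension at least $3r-3-2p$, while $\dim Y_2\le3r-6-2p$ by \eqref{eq:Yj}. By Lemma~\ref{lem:compare}, $P_{\HH^1}$ has degree at least $3r-3-2p$, and $P_{\HH^j}$ has smaller degree for $j\ge2$. Theorem~\ref{thm:F}(i) supplies the opposite inequality.
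\end{proof}

\begin{remark}
Characteristic zero is necessary in Section~\ref{sec:general}. In positive characteristic, take $a\ge r+1$ to be a power of the characteristic. The Fermat cameras then factor through Frobenius, so $\GG$ is never birational. Moreover, take $p=2r-2$ and all $k_i=1$. Some line meets all the $B_i$. The complete intersection defined by the $a$-th powers of its equations lies in a fiber and has nonzero $H^1$. The bounds \eqref{eq:Yj} hold in every characteristic, so $Y_2=\emptyset$ and $P_{\sfib}\ne\chi_\GG$. The same bounds give $P_{\sfib}=\chi_\GG$ for any $p\ge2r-1$ cameras in general position. Hence $2r-1$ is the optimal threshold for $\sfib$ in positive characteristic.
\end{remark}

\section{Application / Interpretation}\label{sec:app}

The question of \cite{CCM} was posed for finite base loci. In that setting our formula involves only the Hilbert--Samuel polynomials of the base points.

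\begin{corollary}
Assume Setup~\ref{setup:general}, with all $B_i$ finite and $p\ge2$. Then, for $\bn\gg\mathbf 0$,
\[
P_{\sfib}(\bn)=\binom{\bn\cdot\delta+r}{r}-\sum_{i=1}^p\sum_{x\in B_i}\length\big(\OO_{\PP^r,x}/(\II_i^{n_i})_x\big).
\]
The same formula gives $P_Y$ if $p\ge3$ and $r\ge4$, if $p\ge4$ and $r=3$, or if $p\ge5$ and $r=2$. None of these bounds on $p$ can be lowered.
\end{corollary}
\begin{proof}
The $B_i$ are pairwise disjoint, so the right side is $\chi_\GG$ by \eqref{eq:finite}. We have $h\ge p(r-1)$. Thus $2h>3r-3$ for $p\ge2$, and $h>2r$ in the listed cases. Apply Theorems~\ref{thm:F} and~\ref{thm:Y}. Optimality follows from Theorem~\ref{thm:counter}(i), and from Theorem~\ref{thm:sharp}(i) with all $k_i=r-1$.
\end{proof}

In computer vision one takes $r=3$ and $m_i=2$. For general forms we can also compute the correction below the threshold. When all $\delta_i=1$, the result is the Hilbert polynomial found in \cite{AST}.

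\begin{theorem}
Let $\kk$ have characteristic zero, and let each camera $\GG_i:\PP^3\dashrightarrow\PP^2$ be given by three general forms of degree $\delta_i$. If $p=2$, then $Y\subset\PP^2\times\PP^2$ is a hypersurface of bidegree $(\delta_1\delta_2^2,\delta_1^2\delta_2)$. If $p\ge3$, then
\[
P_Y(\bn)=\binom{\bn\cdot\delta+3}{3}-\sum_{i=1}^p\delta_i^3\binom{n_i+2}{3}-D.
\]
Here $D=0$ for $p\ge4$. For $p=3$, in terms of the elementary symmetric polynomials $e_j$ of $\delta_1,\delta_2,\delta_3$,
\[
2D=7e_3^2-9e_1e_2+12e_1^2+12e_2-30e_1+20.
\]
\end{theorem}
\begin{proof}
The graph $\Gamma$ is the blow-up of $\PP^3$ at $\sum_i\delta_i^3$ distinct points. By \eqref{eq:finite}, the displayed formula says that $P_Y=\chi_\GG-D$. Let $H$ and $L_i=\delta_iH-E_i$ be the hyperplane classes on $\Gamma$. A monomial $H^{d_0}\prod_iL_i^{d_i}$ of degree three, with $d_i\le2$ for $i\ge1$, has value $\prod_i\delta_i^{d_i}$. Moreover, $\Gamma$ is the zero scheme in $\PP^3\times\PP$ of a general section of $\mathcal E=\bigoplus_i\OO(\delta_i)\boxtimes Q_i$, where $Q_i$ is the universal quotient bundle of the $i$-th plane.

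Asking that $F_y$ contain a given scheme of length two imposes $4p$ independent linear conditions on the forms. By generic smoothness, the scheme $T_2$ is smooth of dimension $6-2p$, or empty. Similarly, the tangent directions to fibers form a set of dimension at most $5-2p$. For $p\ge4$ this gives $\Sigma=\emptyset$. For $p=2$ it shows that $\GG$ is birational, so $Y$ has bidegree $(L_1L_2^2,L_1^2L_2)$.

Let $p=3$. Then $\pi$ is unramified, and $T_2$ is finite and reduced. We claim that no fiber contains three points. For noncollinear triples, the same count gives dimension $9+6-18<0$. For collinear triples it gives at most $7+6-14<0$ if some $\delta_i\ge2$. If all $\delta_i=1$, the fibers are linear spaces, hence points. So $\Sigma$ consists of finitely many points, say $D$, at each of which two smooth branches meet transversally. Each contributes $1$ to the length of $\CC$, and therefore $P_Y=\chi_\GG-D$.

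The double point formula \cite[Theorem~9.3]{Ful} states that $2D=[Y]^2-c_3(N)$, where $N=\pi^*T_\PP-T_\Gamma=\mathcal E-T_{\PP^3}$. There are seven vectors $\dd\le(2,2,2)$ in $\NN^3$ with $|\dd|=3$, so $[Y]^2=7e_3^2$. The total Chern class of the $i$-th summand of $\mathcal E$ is
\[
1+(L_i+2\delta_iH)+(L_i^2+\delta_iL_iH+\delta_i^2H^2).
\]
Hence $c_3(N)$ is the coefficient of $t^3$ in $(1+t)^{-4}\prod_i(1+3\delta_it+3\delta_i^2t^2)$. This coefficient equals $9e_1e_2-12e_1^2-12e_2+30e_1-20$.
\end{proof}

For example, the degrees $(1,1,d)$ give $D=\binom{d-1}{2}$. These double points are the nodes of the plane curve that the third camera sees when it looks at the line joining the two pinholes.

\smallskip
\noindent\textbf{Future directions.}
For $Y$, our threshold is optimal for every sequence of heights. For $\sfib$, it is optimal as a function of the number of cameras, but we have not determined the optimal condition for each sequence of heights. In particular, we do not know whether $2h=3r-3$ suffices when some $I_i$ has height greater than two. It would also be useful to have effective bounds on the degrees $\bn$ from which the Hilbert functions agree with the polynomials computed here.

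\end{document}
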